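\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\numberwithin{equation}{section}

\begin{document}

\title{The Optimal Sampling Rate for Phase Retrieval of Real-Valued Signals in a Shift-Invariant Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real-valued signal in a shift-invariant space can be recovered from its magnitude, up to a sign, only if it is nonseparable. We determine how many phaseless samples per unit volume are needed to recover all nonseparable signals. Suppose that the generator is supported in $[0,N_1]\times\cdots\times[0,N_d]$ and satisfies a spark condition, as tensor products of B-splines and of Daubechies scaling functions do. Then the smallest sampling rate is exactly $\max\{2,\prod_{i=1}^d(2-1/N_i)\}$. On the line the rate is $2$ for every support length, which was known for splines. In dimension $d\ge2$ the rate is larger than $2$, and it is smaller by the factor $N_1\cdots N_d$ than the published rate for tensor-product splines. The optimal rate is approached by periodic sets on which recovery is stable under bounded noise.
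\end{abstract}

\section{Introduction}

Many sensors record the magnitude of a signal and lose its phase. Phase retrieval is the problem of undoing this loss \cite{shechtman}, and one of its first questions is how many measurements are required. For vectors in $\R^n$ the answer is $2n-1$, or about two for each degree of freedom \cite{BCE}.

In infinite dimension the number of measurements is replaced by a sampling rate, and the factor two appears again. Thakur \cite{thakur} recovered real bandlimited signals from phaseless samples at more than twice the Nyquist rate. Gr\"ochenig \cite{grochenig} and Romero \cite{romero} proved that density greater than $2$ suffices in the shift-invariant spaces generated by a Gaussian and by totally positive functions of Gaussian type.

This paper concerns the shift-invariant space
\begin{equation}
V(\phi)=\Big\{\sum_{k\in\Z^d}c(k)\phi(\cdot-k):\ c(k)\in\R\Big\}
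\end{equation}
whose generator $\phi$ is real-valued, continuous, and zero outside $\prod_{i=1}^d[0,N_i]$, where $N_i\ge2$ are integers. A signal $f\in V(\phi)$ is \emph{separable} if $f=f_1+f_2$ for nonzero $f_1,f_2\in V(\phi)$ with $f_1f_2=0$. Chen, Cheng, Sun and Wang \cite[Theorem II.2]{CCSW} showed that $|f|$ determines $f$ up to a sign exactly when $f$ is nonseparable. We call $X\subset\R^d$ a \emph{phaseless sampling set} if, for every nonseparable $f\in V(\phi)$, the only signals in $V(\phi)$ with the same magnitude on $X$ are $\pm f$.

For $d=1$ and a generator of support length $N$ satisfying a full spark condition, phaseless sampling sets of rates $2N-1$ and $N$ were constructed in \cite[Theorems II.6 and III.4]{CCSW}. The rate was shown to be at least $1$ in \cite[Theorem III.1]{CCSW}. W.~Sun \cite{wsun} closed this gap for B-splines. He characterized their phaseless sampling sets by means of the Schoenberg--Whitney theorem, and his characterization gives the optimal rate $2$. See \cite{wsun2,LLZ} for splines with arbitrary knots. For a wider class of generators, Li and W.~Sun \cite{lisun} showed that random samples at rate $2$ determine a nonseparable causal signal with probability one.

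Less is known for $d\ge2$. Cheng, Jiang and Q.~Sun \cite{CJS} constructed phaseless sampling sets of finite rate for every generator, and of rate $\prod_i(2N_i-1)$ for tensor-product B-splines. In the other direction, Cheng and Q.~Sun \cite[Appendix A]{CS} proved that the rate is at least the rate of innovation, which here is $1$.

\subsection{Contribution}

We prove that the optimal rate is
\begin{equation}\label{rho.def}
\rho=\max\Big\{2,\ \prod_{i=1}^d\Big(2-\frac1{N_i}\Big)\Big\}.
\end{equation}
Thus $\rho=2$ for $d=1$, and $\rho=\prod_i(2-1/N_i)\ge 9/4$ for $d\ge2$.

Theorem \ref{necessary.thm} shows that every phaseless sampling set has lower density at least $\rho$. Its hypothesis is the full spark condition of \cite{CCSW}, under which the bound $1$ was obtained there. In particular, two samples per degree of freedom are not enough when $d\ge2$.

Theorem \ref{main.thm} constructs a phaseless sampling set of rate exactly $\rho$. Here we assume that the full spark condition holds on an infinite set of points, and not only on a finite one. This stronger assumption is satisfied by B-splines, by continuous refinable functions with linearly independent shifts, and by their tensor products. Table \ref{rates.tab} compares the results with the earlier bounds. For tensor-product splines one can also obtain the rate $2^d$ from Cartesian products of the sets in \cite{wsun}, by recovering $|f|$ in one variable at a time. That rate is still larger than $\rho$ when $d\ge2$.

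\begin{table}[h]
\caption{Sampling rates for the recovery of all nonseparable signals}
\label{rates.tab}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Generator & Earlier lower bound & Earlier construction & Optimal rate\\
\hline
B-spline, $d=1$ & $2$ \cite{wsun} & $2$ \cite{wsun} & $2$\\
Daubechies, support length $N\ge3$, $d=1$ & $1$ \cite{CCSW} & $N$ \cite{CCSW} & $2$\\
Bilinear B-spline & $1$ \cite{CS} & $9$ \cite{CJS} & $9/4$\\
Bicubic B-spline & $1$ \cite{CS} & $49$ \cite{CJS} & $49/16$\\
Tricubic B-spline & $1$ \cite{CS} & $343$ \cite{CJS} & $343/64$\\
\hline
\end{tabular}
\end{table}

The construction also gives periodic sets of rate $\rho+O(1/L)$ for every integer $L\ge1$. Theorem \ref{stable.thm} shows that recovery from these sets is stable. For $d=1$, the sets on which stability is proved in \cite[Theorem IV.1]{CCSW} have rate $N+(N-1)/L$.

Several ingredients come from earlier work. Passing from two signals to their sum and difference is the complement property argument of \cite{BCE}. The overlap graph of a signal was introduced in \cite{CJS}. Inserting sparse regions of heavy sampling follows the sets $Y_L$ of \cite{CCSW} and condition (P2) of \cite{wsun}. The link between generic determinants and matchings is classical \cite{hall,edmonds}. The main new step is Theorem \ref{count.thm}, an inequality for two families of lattice boxes, which makes the upper bound meet the lower bound.

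\subsection{Organization}

Section \ref{overlap.sec} describes phaseless sampling sets in terms of overlapping supports. Section \ref{rate.sec} gives the lower bound, the construction that attains it, and examples. Section \ref{stable.sec} treats noisy samples. The theorems are proved in the appendices.

\section{Phase retrievability and overlapping supports}\label{overlap.sec}

In this section we state the assumptions on the generator and reformulate the sampling problem. Set
$$K=\prod_{i=1}^d\{0,\ldots,N_i-1\},\qquad \Lambda=\prod_{i=1}^dN_i\Z,\qquad \Phi(y)=\big(\phi(y+k)\big)_{k\in K}.$$
For $m\in\Z^d$ we refer to $m+(0,1)^d$ as the \emph{cell} $m$. A signal $f$ with amplitudes $c(k)$ is given on this cell by
\begin{equation}\label{cell.eq}
f(m+y)=\sum_{k\in K}c(m-k)\phi(y+k),\qquad y\in(0,1)^d.
\end{equation}

\begin{definition}
A set $Y\subset(0,1)^d$ is a \emph{full spark set} for $\phi$ if $\#Y\ge\#K$ and the vectors $\Phi(y)$ at any $\#K$ distinct points of $Y$ are linearly independent. We consider two assumptions:
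\begin{itemize}
\item[(A1)] $\phi$ has a full spark set with $2\#K-1$ points.
\item[(A2)] $\phi$ has an infinite full spark set.
\end{itemize}
\end{definition}

For $d=1$, (A1) is the hypothesis of \cite[Theorem II.6]{CCSW}. Clearly (A2) implies (A1).

\begin{example}\label{generators.ex}
Suppose that the functions $\phi(\cdot+k)$, $k\in K$, are linearly independent on every nonempty open subset of $(0,1)^d$. Then the preimage under $\Phi$ of a proper subspace is closed and nowhere dense in $(0,1)^d$. We may therefore choose points one after another, each time keeping $\Phi(y)$ outside the span of any $\#K-1$ or fewer earlier vectors. This gives (A2).

The independence property passes to tensor products. It holds for the B-spline $B_N$, whose $N$ pieces are linearly independent polynomials. It also holds for a continuous solution of $\phi=\sum_{n=0}^Na(n)\phi(2\cdot-n)$, with $a(0)a(N)\ne0$, $\sum_na(n)=2$ and $\int\phi=1$, whose shifts are linearly independent. Such a function has support $[0,N]$ and is locally linearly independent on every open set; see \cite{lemarie,qsun} and \cite[Section 2]{CJS}. The continuous Daubechies scaling functions are of this kind.
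\end{example}

Under (A1), formula \eqref{cell.eq} shows that a signal determines its amplitudes. We write $V_f=\{k:c(k)\ne0\}$. For $S\subset\Z^d$ let
$$[S]=S+K$$
be the set of cells covered by the \emph{boxes} $s+K$, $s\in S$. We say that $s$ and $t$ \emph{overlap}, and write $s\sim t$, if their boxes intersect, that is, if $|s_i-t_i|<N_i$ for all $i$. Connected sets and components in $\Z^d$ always refer to the relation $\sim$, and connected sets are nonempty.

\begin{theorem}\label{equivalent.thm}
Let $\phi$ satisfy (A1). For $X\subset\R^d$ the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is a phaseless sampling set.
\item[(ii)] If $g,h\in V(\phi)$ and $gh=0$ on $X$, then $[V_g]\cap[V_h]=\emptyset$.
\item[(iii)] If $f,\tilde f\in V(\phi)$ and $|f|=|\tilde f|$ on $X$, then $|f|=|\tilde f|$ on $\R^d$.
\end{itemize}
\end{theorem}

This is a variant of statements in \cite{CJS,wsun,CS}. We include a proof under (A1).

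\section{Phaseless sampling at the optimal rate}\label{rate.sec}

The lower density of $X\subset\R^d$ is
$$D_-(X)=\liminf_{r\to\infty}\ \inf_{x\in\R^d}\frac{\#\big(X\cap(x+[0,r]^d)\big)}{r^d}.$$
The upper density $D_+(X)$ is defined with $\limsup$ and $\sup$. When the two agree, their value $D(X)$ is the \emph{sampling rate} of $X$.

We begin with a necessary condition. For $S\subset\Z^d$ put $O_S=S+\prod_i(0,N_i)$. Given $S,T\subset\Z^d$, let ${\mathcal G}(S,T)$ be the bipartite graph on disjoint copies of $S$ and $T$ in which $s\in S$ is joined to $t\in T$ when $s\sim t$.

\begin{theorem}\label{necessary.thm}
Let $\phi$ satisfy (A1) and let $X$ be a phaseless sampling set. If $S,T\subset\Z^d$ are finite and nonempty and ${\mathcal G}(S,T)$ is connected, then
\begin{equation}\label{necessary.eq}
\#(X\cap O_S\cap O_T)\ge\#S+\#T-1.
\end{equation}
Consequently $D_-(X)\ge\rho$.
\end{theorem}

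For univariate B-splines, \eqref{necessary.eq} contains condition (P1) of \cite{wsun}. The next example shows what changes in two variables.

\begin{example}\label{bilinear.ex}
Let $\phi(x)=B_2(x_1)B_2(x_2)$. Its support has area $4$ and meets the interiors of the supports of nine shifts. If $(0,2)^2$ contains at most eight points of $X$, then some nonzero combination $g$ of these nine shifts vanishes at all of them. The signals $g+\lambda\phi$ and $g-\lambda\phi$ have the same magnitude on $X$, and they are nonseparable when $\lambda$ is large. So every square $k+(0,2)^2$ needs nine samples.
\end{example}

We next say how many samples to put in each cell. For $0\le n\le d$ let $\Lambda_n=\prod_{i\le n}N_i\Z$, and let ${\bf 1}=(1,\ldots,1)\in\Z^n$. We regard $\Z^0$ as a single point, which belongs to both $\Lambda_0$ and ${\bf 1}+\Lambda_0$. Define nonnegative integer weights on $\Z^n$ by
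\begin{equation}\label{W.def}
W_n(m)=\prod_{i\le n:\ N_i\mid m_i}N_i,\qquad W_n^-=W_n-\chi_{{\bf 1}+\Lambda_n},
\end{equation}
and
\begin{equation}\label{Wplus.def}
W_0^+=2,\qquad W_n^+(y,x)=W_{n-1}^+(y)+(N_n-1)\chi_{N_n\Z}(x)W_{n-1}^-(y),
\end{equation}
where $y\in\Z^{n-1}$ and $x\in\Z$. Finally set
\begin{equation}\label{w.def}
w=W_1^+=2\ \ \text{if } d=1,\qquad\qquad w=W_d^+-\chi_\Lambda\ \ \text{if } d\ge2.
\end{equation}
For a weight $\omega$ and a finite set $\Omega$, we write $\omega(\Omega)=\sum_{m\in\Omega}\omega(m)$.

The weights in \eqref{W.def} and \eqref{Wplus.def} are $\Lambda_n$-periodic. With $\Delta_n=\prod_{i\le n}(2N_i-1)$, the sums of $W_n$ and $W_n^-$ over a period are $\Delta_n$ and $\Delta_n-1$. The sum of $W_n^+$ is $\Delta_n+1$, by induction and the identity
$$N_n(\Delta_{n-1}+1)+(N_n-1)(\Delta_{n-1}-1)=\Delta_n+1.$$
Hence $w$ is a positive integer weight with mean value $w(K)/\#K=\rho$.

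\begin{example}
For $N_1=N_2=2$, the weight $w$ equals $3$ on $(2\Z)^2$ and $2$ elsewhere. Each square in Example \ref{bilinear.ex} then receives exactly nine samples. For $N_1=N_2=4$, the weight equals $2$ off the rows $m_2\in4\Z$, and along these rows it repeats the values $13,2,5,5$.
\end{example}

For $S,T\subset\Z^d$ let
$$\Omega(S,T)=[S]\cap[T],\qquad S_T=\{s\in S:\ s\sim t\text{ for some }t\in T\}.$$
The following inequality says that $w$ supplies, in every common region of two families of boxes, the number of samples that \eqref{necessary.eq} asks for.

\begin{theorem}\label{count.thm}
If $S,T\subset\Z^d$ are finite and connected, then
\begin{equation}\label{count.eq}
\#S_T+\#T_S-1\le w\big(\Omega(S,T)\big).
\end{equation}
\end{theorem}

To handle signals of unbounded support, we divide space into bounded regions. Let $E\subset\Z$ be unbounded above and below. We call $m\in\Z^d$ a \emph{wall cell} if $\lfloor m_i/N_i\rfloor\in E$ for some $i$. We can now state the main result.

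\begin{theorem}\label{main.thm}
Let $\phi$ satisfy (A2), and let $E$ be as above. There is a phaseless sampling set $X$ for $V(\phi)$ that consists of $2\#K-1$ points in each wall cell and $w(m)$ points in each other cell $m$. Moreover:
\begin{itemize}
\item[(i)] If $E=\{\pm j^2:j\in\Z\}$, then $D(X)=\rho$.
\item[(ii)] If $E=L\Z$ for an integer $L\ge1$, then $X$ can be chosen invariant under $L\Lambda$, and $D(X)\le\rho+2d\,\#K/L$.
\end{itemize}
\end{theorem}

Theorems \ref{necessary.thm} and \ref{main.thm}, together with Example \ref{generators.ex}, give the exact rate.

\begin{corollary}\label{main.cor}
If $\phi$ satisfies (A2), then the minimal sampling rate of a phaseless sampling set for $V(\phi)$ exists and equals $\rho$. In particular, it equals $2$ for every univariate refinable generator in Example \ref{generators.ex}, and it equals $\prod_i(2-1/N_i)$ for $B_{N_1}\otimes\cdots\otimes B_{N_d}$ when $d\ge2$.
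\end{corollary}

\begin{remark}
The proof of Theorem \ref{main.thm} requires only that countably many determinants be nonzero. For tensor-product B-splines each of them is a nonzero polynomial in the sample positions. Points drawn independently and uniformly in their cells therefore form, with probability one, a single set that works for all nonseparable signals.
\end{remark}

Some assumption on the generator is needed in Corollary \ref{main.cor}.

\begin{example}
Let $d=1$, and let $b_0,\ldots,b_{N-1}$ be nonzero continuous functions with disjoint supports in $(0,1)$. For $\phi=\sum_{j=0}^{N-1}b_j+\sum_{j=1}^{N-1}b_j(\cdot-j)$, formula \eqref{cell.eq} reads
$$f(m+y)=b_0(y)c(m)+\sum_{j=1}^{N-1}b_j(y)\big(c(m)+c(m-j)\big).$$
For $1\le j\le N-1$, the signal $\phi(\cdot-m)+\phi(\cdot-m+j)$ is thus determined up to a sign by its magnitude, so it is nonseparable. Its magnitude agrees with that of $\phi(\cdot-m)-\phi(\cdot-m+j)$ outside $m+\operatorname{supp}b_j$. A phaseless sampling set must meet all of these disjoint sets, so its lower density is at least $N-1$.
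\end{example}

\section{Stability of phase retrieval}\label{stable.sec}

In this section the magnitudes are known only up to a bounded error. Amplitudes at the level of the noise cannot transmit a sign from one region to another. As in \cite{CCSW,CJS}, nonseparability therefore has to be assumed in a quantitative form.

\begin{theorem}\label{stable.thm}
Let $\phi$ satisfy (A2), and let $X$ be the periodic set constructed in Theorem \ref{main.thm}(ii). There is a constant $C$, depending only on $\phi$ and $X$, with the following property. Let $f,\tilde f\in V(\phi)$ have amplitudes $c,\tilde c$, and suppose that
$$\big||f(x)|-|\tilde f(x)|\big|\le\varepsilon\quad\text{for all }x\in X.$$
If the set $\{k:|c(k)|>C\varepsilon\}$ is empty or connected, then there is $\delta\in\{-1,1\}$ such that
\begin{equation}\label{stable.eq}
\sup_{k\in\Z^d}|\tilde c(k)-\delta c(k)|\le3C\varepsilon.
\end{equation}
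\end{theorem}

In \cite{CCSW} the data are $z=|f|^2+\epsilon$ with $|\epsilon|\le\varepsilon_0$ on the sampling set. Any $\tilde f\in V(\phi)$ with $\big||\tilde f|^2-z\big|\le\varepsilon_0$ there satisfies the above hypothesis with $\varepsilon=\sqrt{2\varepsilon_0}$. For $d=1$, the connectivity condition then holds as soon as $S_f>2(N-1)C^2\varepsilon_0$, where $S_f$ is the infimum of the energy of $N-1$ consecutive amplitudes used in \cite{CCSW}. So the error order $\sqrt{\varepsilon_0}$ of \cite[Theorem IV.1]{CCSW} persists at rates arbitrarily close to $2$. Unlike that theorem, ours does not give an explicit constant or a reconstruction algorithm.

\section{Conclusions}

For generators that are supported in a box and have an infinite full spark set, the optimal rate for recovering all nonseparable signals is the number $\rho$ in \eqref{rho.def}. On the line it is set by the total number of degrees of freedom. In higher dimensions it is set by the number of shifts that meet the support of a single shift, and it grows exponentially with the dimension.

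We have not decided whether (A1) alone suffices for Theorem \ref{main.thm}, or how the constant in Theorem \ref{stable.thm} must grow with $L$. The optimal rate for generators whose support is not a box, such as three-direction box splines, also remains to be found.

\appendices

\section{Proof of Theorem \ref{equivalent.thm}}

Let $Y_0$ be a full spark set with $2\#K-1$ points. If $gh=0$ on $m+Y_0$, then one of $g,h$ vanishes at $\#K$ of these points, and by \eqref{cell.eq} its amplitudes vanish on $m-K$. Thus
\begin{equation}\label{wall.eq}
gh=0\ \text{ on }m+Y_0\quad\Longrightarrow\quad m\notin[V_g]\cap[V_h].
\end{equation}
Conversely, if $[V_g]\cap[V_h]=\emptyset$, then $gh$ vanishes on every cell, and hence everywhere by continuity. So $gh=0$ on $\R^d$ if and only if $[V_g]\cap[V_h]=\emptyset$. It follows that $V_f$ is disconnected for every separable $f$.

(ii)$\Rightarrow$(iii). Apply (ii) to $g=f+\tilde f$ and $h=f-\tilde f$. Then $f^2-\tilde f^2=gh=0$ on $\R^d$.

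(iii)$\Rightarrow$(i). With the same $g$ and $h$ we have $f=g/2+h/2$ and $gh=0$. If $f$ is nonseparable, then $g=0$ or $h=0$.

(i)$\Rightarrow$(ii). Suppose that $gh=0$ on $X$ and that some $s\in V_g$ overlaps some $t\in V_h$. Let $G$ be the component of $V_g\cup V_h$ containing $s$ and $t$. Let $g_1,h_1$ be the nonzero signals obtained from $g,h$ by keeping only the amplitudes in $G$. Two shifts of $\phi$ that are nonzero at the same point have overlapping indices. So wherever $g_1h_1\ne0$ we have $g=g_1$ and $h=h_1$, and therefore $g_1h_1=0$ on $X$.

For all $\lambda\ne0$ outside a countable set, the signal $f=g_1+\lambda h_1$ has $V_f=G$ and is thus nonseparable. The signal $g_1-\lambda h_1$ has the same magnitude on $X$ and differs from $\pm f$. This contradicts (i). \qed

\section{Proof of Theorem \ref{necessary.thm}}

We need a lemma on products of linear forms. Its proof eliminates one variable at a time, as in the substitution method of algebraic complexity theory \cite{BCS}.

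\begin{lemma}\label{bilinear.lem}
Let ${\mathcal G}$ be a connected bipartite graph with finite nonempty parts $S$ and $T$. Let $a_j$ and $b_j$, $1\le j\le M$, be linear forms on $\R^S$ and $\R^T$ respectively. Suppose that $a_j(\xi)b_j(\zeta)=0$ for all $j$ implies $\xi(s)\zeta(t)=0$ for every edge $(s,t)$. Then $M\ge\#S+\#T-1$.
\end{lemma}

\begin{proof}
We use induction on $\#S+\#T$. If the graph is a single edge, then clearly $M\ge1$. Otherwise take a leaf of a spanning tree. By symmetry we may assume that it is $s_0\in S$. Let $t_0$ be a neighbour of $s_0$.

Testing the hypothesis on the unit vectors $e_{s_0}$ and $e_{t_0}$ shows that $a_{j_0}(e_{s_0})\ne0$ for some $j_0$. Every vector in $\R^{S\setminus\{s_0\}}$ therefore has a unique extension $\xi\in\R^S$ with $a_{j_0}(\xi)=0$, and this extension is linear. After composing the forms $a_j$ with it, the $M-1$ pairs with $j\ne j_0$ satisfy the hypothesis for the connected graph ${\mathcal G}-s_0$. Hence $M-1\ge\#S+\#T-2$.
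\end{proof}

To prove \eqref{necessary.eq}, we may assume that $X\cap O_S\cap O_T=\{x_1,\ldots,x_M\}$ is finite. For $\xi\in\R^S$ and $\zeta\in\R^T$ put
$$g=\sum_{s\in S}\xi(s)\phi(\cdot-s),\qquad h=\sum_{t\in T}\zeta(t)\phi(\cdot-t),\qquad a_j(\xi)=g(x_j),\qquad b_j(\zeta)=h(x_j).$$
The product $gh$ vanishes outside $O_S\cap O_T$. So if $a_j(\xi)b_j(\zeta)=0$ for all $j$, then $gh=0$ on $X$. By Theorem \ref{equivalent.thm}(ii), $\xi(s)\zeta(t)=0$ whenever $s\sim t$. Lemma \ref{bilinear.lem} now gives \eqref{necessary.eq}.

Take $T=\{k\}$ and $S=k+K-K$. Then \eqref{necessary.eq} shows that every box $k+\prod_i(0,N_i)$ contains at least $\prod_i(2N_i-1)$ points of $X$. These boxes, for $k\in\Lambda$, are disjoint and tile $\R^d$ up to boundaries. Hence $D_-(X)\ge\prod_i(2-1/N_i)$.

Take instead $S=T=k+\{0,\ldots,r-1\}^d$. Then every box $k+\prod_i(0,r+N_i-1)$ contains at least $2r^d-1$ points of $X$. Letting $r\to\infty$ gives $D_-(X)\ge2$. \qed

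\section{Proof of Theorem \ref{count.thm}}

The proof is an induction on the dimension, through four lemmas. The first compares a pair of sets with its sections. The next three bound $\#S_T$, $\#S_T-\#T$ and $\#S_T+\#T_S$ in turn.

We work in $\Z^n$, $0\le n\le d$, with boxes of side lengths $N_1,\ldots,N_n$. The notation $[S]$, $\sim$, $S_T$ and $\Omega(S,T)$ refers to the dimension in which the sets lie. The families $S,T,P,R$ are finite. Put $\kappa(\Omega)=\#(\Omega\cap\Lambda_n)$. Each box contains exactly one point of each coset of $\Lambda_n$, so
\begin{equation}\label{coset.eq}
\#R\ge\#\big([R]\cap({\bf 1}+\Lambda_n)\big).
\end{equation}
If $\kappa([R])=1$, then all boxes of $R$ share a point, so every nonempty subset of $R$ is connected. Distinct components $G$ of a set have disjoint sets $[G]$. We call a pair $(S,T)$ \emph{exceptional} if
$$\kappa([T])=1\quad\text{and}\quad[T]\subset[S].$$

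For $n\ge1$ write $N=N_n$, and let $K'$ be the box in $\Z^{n-1}$. The \emph{section} of $S\subset\Z^n$ at height $x\in\Z$ is
$$S^x=\{u\in\Z^{n-1}:\ (u,a)\in S\text{ for some }a\text{ with }x-N<a\le x\}.$$
Then $(y,x)\in[S]$ if and only if $y\in[S^x]$. In particular, $\Omega^x:=\Omega(S^x,T^x)$ is the section of $\Omega(S,T)$ at height $x$. Intervals below are intervals of integers.

\begin{lemma}\label{slice.lem}
Let $n\ge1$ and $S,T\subset\Z^n$. There are functions $\theta_S,\theta_T:\Z^{n-1}\times N\Z\to\{0,\pm\frac12,\pm1\}$ for which the following statements hold, together with those obtained by interchanging $S$ and $T$.
\begin{itemize}
\item[(a)] $\theta_S(u,x)=0$ unless $u\in(S^x)_{T^x}$, and
\begin{equation}\label{slice.eq}
\#S_T\le\sum_{x\in\Z}\#(S^x)_{T^x}+(N-1)\sum_{x\in N\Z}\sum_u\theta_S(u,x).
\end{equation}
\item[(b)] If $\theta_S(u,x)>0$, $v\in T^x$ and $v\sim u$, then $\theta_T(v,x)\le-\theta_S(u,x)$.
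\item[(c)] Let $T$ be connected, $x\in N\Z$ and $P=\{u:\theta_S(u,x)=1\}$. If $(P,G)$ is exceptional for some component $G$ of $(T^x)_P$, then $(S,T)$ is exceptional.
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in\Z^{n-1}$ put
$$A_S(u)=\{x:u\in S^x\},\qquad B_T(u)=\bigcup_{v\sim u}A_T(v),$$
and define $A_T$ and $B_S$ in the same way. Each of these sets is a union of intervals of $N$ integers, so each of its maximal intervals contains a multiple of $N$. Note that $u\in(S^x)_{T^x}$ if and only if $x\in A_S(u)\cap B_T(u)$.

A maximal interval $I=[\alpha,\beta]$ of $A_S(u)\cap B_T(u)$ is called an \emph{$S$-run over $u$}. Its \emph{type} is
$$\tau(I)=\#\big(\{\alpha-1,\beta+1\}\cap A_S(u)\big)-1\in\{-1,0,1\}.$$
A run of type $1$ is a maximal interval of $B_T(u)$, and a run of type $-1$ is a maximal interval of $A_S(u)$. In both cases $I$ contains a multiple of $N$. For $x\in I\cap N\Z$ define
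$$\theta_S(u,x)=\frac{\tau(I)}2\Big(\chi_{\{\min(I\cap N\Z)\}}(x)+\chi_{\{\max(I\cap N\Z)\}}(x)\Big),$$
and let $\theta_S=0$ elsewhere. Then $\sum_{x\in I\cap N\Z}\theta_S(u,x)=\tau(I)$ for every run. Define $\theta_T$ symmetrically.

(a) Let $(u,a)\in S_T$. The interval $[a,a+N-1]$ lies in $A_S(u)$ and meets $B_T(u)$, so it meets an $S$-run $I=[\alpha,\beta]$ over $u$. Thus $\alpha-N+1\le a\le\beta$. Moreover $a\ge\alpha$ if $\alpha-1\notin A_S(u)$, and $a\le\beta-N+1$ if $\beta+1\notin A_S(u)$. This leaves at most $\#I+(N-1)\tau(I)$ values of $a$. Summing over all runs and all $u$ gives \eqref{slice.eq}.

(b) The $S$-run $I$ over $u$ containing $x$ has type $1$. Let $J$ be the maximal interval of $A_T(v)$ containing $x$. Since $A_T(v)\subset B_T(u)$, we have
$$J\subset I\subset A_S(u)\subset B_S(v).$$
So $J$ is a $T$-run over $v$ of type $-1$. If $x$ is the first (or last) multiple of $N$ in $I$, then it is the first (or last) one in $J$. This proves (b).

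(c) For $u\in P$ let $I_u$ be the $S$-run over $u$ containing $x$. It is a maximal interval of $B_T(u)$, it lies in $A_S(u)$, and $x$ is its only multiple of $N$. Consider the nonempty set
$$T_0=\{(v,a)\in T:\ v\in G,\ x-N<a\le x\}.$$
Let $(v,a)\in T_0$ and $y\in v+K'$. Since $[G]\subset[P]$, there is $u\in P$ with $y\in u+K'$. Then $u\sim v$, so $[a,a+N-1]\subset I_u\subset A_S(u)$. Hence $\{y\}\times[a,a+N-1]\subset[S]$, and we conclude that $[T_0]\subset[S]$.

Now let $(v',a')\in T$ overlap $(v,a)$, and choose the point $y$ above in $(v+K')\cap(v'+K')$. Then $u\sim v'$. The interval $[a',a'+N-1]$ lies in $B_T(u)$ and meets $I_u$, so it is contained in $I_u$. Its multiple of $N$ must therefore be $x$. Thus $v'\in(T^x)_P$, and $v'\in G$ because $v'\sim v$. So $(v',a')\in T_0$.

Since $T$ is connected, it follows that $T=T_0$. Every box of $T$ then contains $(q,x)$, where $q$ is the only point of $[G]\cap\Lambda_{n-1}$. Hence $\kappa([T])=1$ and $[T]\subset[S]$.
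\end{proof}

\begin{lemma}\label{onesided.lem}
Let $S,T\subset\Z^n$ and $\Omega=\Omega(S,T)$. Put $\gamma_n=1/2$ if $n=1$ and $N_1=2$, and $\gamma_n=1$ otherwise.
\begin{itemize}
\item[(a)] $\#S_T\le W_n(\Omega)$.
\item[(b)] If $T$ is connected and $(S,T)$ is not exceptional, then $\#S_T\le W_n(\Omega)-\gamma_n\kappa(\Omega)$.
\item[(c)] If $n\ge1$, $\kappa([T])=1$ and $[T]\not\subset[S]$, then $\#S_T\le W_n([T])-2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n=0$, (a) is an equality, and the hypothesis of (b) forces $S=\emptyset$. Let $n\ge1$ and assume the lemma in dimension $n-1$. Note that $W_n(y,x)$ equals $NW_{n-1}(y)$ for $x\in N\Z$ and equals $W_{n-1}(y)$ otherwise.

(a) Use $\theta_S\le1$ in \eqref{slice.eq}, and apply (a) to each section.

(b) For $x\notin N\Z$ we again use $\#(S^x)_{T^x}\le W_{n-1}(\Omega^x)$. Fix $x\in N\Z$ and let $P=\{u:\theta_S(u,x)=1\}$. Since $\theta_S\le\frac12+\frac12\chi_P$, the contribution of the height $x$ to \eqref{slice.eq} is at most $\sum_GM_G$. Here $G$ runs over the components of $T^x$, and
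$$M_G=\frac{N+1}2\,\#(S^x)_G+\frac{N-1}2\,\#P_G.$$
The sets $\Omega_G=\Omega(S^x,G)$ partition $\Omega^x$. So it suffices to prove
\begin{equation}\label{MG.eq}
M_G\le NW_{n-1}(\Omega_G)-\gamma_n\kappa(\Omega_G).
\end{equation}
If $(S^x,G)$ is not exceptional, then $M_G\le N\#(S^x)_G$, and \eqref{MG.eq} follows from (b) in dimension $n-1$ because $N\gamma_{n-1}\ge1$.

Suppose that $(S^x,G)$ is exceptional, so that $\Omega_G=[G]$ and $\kappa(\Omega_G)=1$. If $[G]\subset[P]$, then $G$ is a component of $(T^x)_P$ and $(P,G)$ is exceptional. Lemma \ref{slice.lem}(c) rules this out. Hence $[G]\not\subset[P]$.

For $n\ge2$, statements (a) and (c) in dimension $n-1$ give $\#(S^x)_G\le W_{n-1}(\Omega_G)$ and $\#P_G\le W_{n-1}(\Omega_G)-2$. Thus $M_G\le NW_{n-1}(\Omega_G)-(N-1)$. For $n=1$ the set $P$ is empty, and $M_G=N-(N-1)/2$. In both cases \eqref{MG.eq} holds.

(c) Let $q$ be the point of $[T]\cap\Lambda_n$. If $q\notin\Omega$, then (a) gives $\#S_T\le W_n([T])-W_n(q)$, and $W_n(q)\ge2$. If $q\in\Omega$, then (b) and integrality give $\#S_T\le W_n(\Omega)-1$. Also $W_n(\Omega)\le W_n([T])-1$, because $\Omega\ne[T]$.
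\end{proof}

For $n\ge1$ put
$$W_n^*=W_n^--\chi_{\Lambda_n}=W_n-\chi_{{\bf 1}+\Lambda_n}-\chi_{\Lambda_n}.$$
This weight is nonnegative, and its sum over any box is $\Delta_n-2\ge1$.

\begin{lemma}\label{difference.lem}
Let $n\ge1$ and $P,R\subset\Z^n$, with $R$ connected.
\begin{itemize}
\item[(a)] If $(P,R)$ is not exceptional, then $\#P_R-\#R\le W_n^*(\Omega(P,R))$.
\item[(b)] If $\kappa([R])=1$, then $\#P_R-\#R\le W_n^*([R])+1$. If in addition $[R]\not\subset[P]$, then $\#P_R-\#R\le W_n^*([R])-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $\Omega=\Omega(P,R)$. If $\gamma_n=1$ or $\kappa(\Omega)=0$, combine Lemma \ref{onesided.lem}(b) with \eqref{coset.eq}. In the remaining case $n=1$, $N_1=2$ and $\kappa(\Omega)\ge1$, and Lemma \ref{onesided.lem}(b) gives $\#P_R\le W_1(\Omega)-1$ by integrality. Here $R$ is an interval, so $\#R=\#[R]-1\ge\#\Omega-1$. Since $W_1^*=W_1-1$ in this case, (a) follows.

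(b) By \eqref{coset.eq}, $W_n([R])-\#R\le W_n^*([R])+1$. Now use parts (a) and (c) of Lemma \ref{onesided.lem}.
\end{proof}

\begin{lemma}\label{twosided.lem}
Let $S,T\subset\Z^n$ and $\Omega=\Omega(S,T)$.
\begin{itemize}
\item[(a)] $\#S_T+\#T_S\le W_n^+(\Omega)$.
\item[(b)] If $n\ge2$, $S$ and $T$ are connected, $\kappa([S])\ge2$ and $\kappa([T])\ge2$, then $\#S_T+\#T_S\le W_n^+(\Omega)-\kappa(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n=0$, (a) is an equality. Let $n\ge1$ and assume (a) in dimension $n-1$. For $x\in N\Z$ put
$$\Theta(x)=\sum_u\max\{\theta_S(u,x),0\}-\sum_v\max\{-\theta_T(v,x),0\},$$
and let $\widetilde\Theta(x)$ be the same expression with $S$ and $T$ interchanged. Adding \eqref{slice.eq} to its counterpart for $T$ gives
\begin{equation}\label{sum.eq}
\#S_T+\#T_S\le\sum_{x\in\Z}W_{n-1}^+(\Omega^x)+(N-1)\sum_{x\in N\Z}\big(\Theta(x)+\widetilde\Theta(x)\big).
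\end{equation}
Fix $x\in N\Z$, and for $j=1,2$ set
$$P_j=\{u:\theta_S(u,x)\ge j/2\},\qquad R_j=(T^x)_{P_j}.$$
Then $P_2\subset P_1$, $R_2\subset R_1$, and every point of $P_j$ overlaps a point of $R_j$. By Lemma \ref{slice.lem}(b), $\theta_T(\cdot,x)\le-j/2$ on $R_j$. Therefore
\begin{equation}\label{layers.eq}
2\Theta(x)\le(\#P_1-\#R_1)+(\#P_2-\#R_2).
\end{equation}
Let $\Omega_1=\Omega(P_1,R_1)\subset\Omega^x$, and let $\widetilde\Omega_1\subset\Omega^x$ be the corresponding set for $\widetilde\Theta(x)$. These two sets are disjoint. Indeed, a common point would give overlapping $u,v$ with $\theta_S(u,x)>0$ and $\theta_T(v,x)>0$, contrary to Lemma \ref{slice.lem}(b).

(a) By Lemma \ref{onesided.lem}(a) and \eqref{coset.eq},
$$\#P_j-\#R_j\le W_{n-1}^-\big(\Omega(P_j,R_j)\big)\le W_{n-1}^-(\Omega_1),\qquad j=1,2.$$
So $\Theta(x)\le W_{n-1}^-(\Omega_1)$, and likewise $\widetilde\Theta(x)\le W_{n-1}^-(\widetilde\Omega_1)$. Their sum is at most $W_{n-1}^-(\Omega^x)$. Now \eqref{sum.eq} and \eqref{Wplus.def} give (a).

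(b) Write $W^*=W_{n-1}^*$. It suffices to show that
\begin{equation}\label{improved.eq}
\Theta(x)\le W^*(\Omega_1).
\end{equation}
Indeed, the same bound then holds for $\widetilde\Theta(x)$ by symmetry, and \eqref{sum.eq} yields $\#S_T+\#T_S\le W_n^+(\Omega)-(N-1)\kappa(\Omega)$.

For a component $G$ of $R_1$ put
$$H=G\cap R_2,\qquad\Omega_G=\Omega(P_1,G),\qquad e_1=\#(P_1)_G-\#G,\qquad e_2=\#(P_2)_H-\#H.$$
The sets $\Omega_G$ partition $\Omega_1$, and the right side of \eqref{layers.eq} is at most $\sum_G(e_1+e_2)$. So \eqref{improved.eq} will follow from
\begin{equation}\label{component.eq}
e_1+e_2\le2W^*(\Omega_G).
\end{equation}
Every component $H'$ of $H$ is a component of $R_2=(T^x)_{P_2}$. Since $\kappa([T])\ge2$, the pair $(S,T)$ is not exceptional. By Lemma \ref{slice.lem}(c), no pair $(P_2,H')$ is exceptional either. The sets $\Omega(P_2,H')$ are disjoint subsets of $\Omega_G$, so summing Lemma \ref{difference.lem}(a) over $H'$ gives $e_2\le W^*(\Omega_G)$.

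{\em Case 1: $(P_1,G)$ is not exceptional.} Then also $e_1\le W^*(\Omega_G)$ by Lemma \ref{difference.lem}(a), and \eqref{component.eq} holds.

{\em Case 2: $(P_1,G)$ is exceptional.} Then $\Omega_G=[G]$, and $e_1\le W^*([G])+1$ by Lemma \ref{difference.lem}(b). If $H=\emptyset$, then $e_2=0\le W^*([G])-1$, because $[G]$ contains a box. If $H\ne\emptyset$, then $\kappa([H])=1$ and $H$ is connected. As $(P_2,H)$ is not exceptional, we have $[H]\not\subset[P_2]$. Lemma \ref{difference.lem}(b) gives
$$e_2\le W^*([H])-1\le W^*([G])-1.$$
So \eqref{component.eq} holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count.thm}]
For $d=1$, \eqref{count.eq} follows from Lemma \ref{twosided.lem}(a). Let $d\ge2$ and $\Omega=\Omega(S,T)$, so that $w(\Omega)=W_d^+(\Omega)-\kappa(\Omega)$. If $\kappa(\Omega)\le1$, use Lemma \ref{twosided.lem}(a). If $\kappa(\Omega)\ge2$, then $\kappa([S])\ge2$ and $\kappa([T])\ge2$, and Lemma \ref{twosided.lem}(b) applies.
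\end{proof}

\section{Proof of Theorem \ref{main.thm}}

Let $Y$ be an infinite full spark set. We first choose points in general position.

\begin{lemma}\label{generic.lem}
Let $m_1,\ldots,m_M\in\Z^d$, with repetitions allowed. There are distinct points $x_j\in m_j+Y$ with the following property. Whenever $j_1,\ldots,j_r$ are distinct, $k_1,\ldots,k_r\in\Z^d$ are distinct, and $m_{j_l}\in k_l+K$ for every $l$, we have
\begin{equation}\label{det.eq}
\det\big(\phi(x_{j_l}-k_{l'})\big)_{1\le l,l'\le r}\ne0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $x_1,\ldots,x_{M-1}$ have been chosen, and write $x_M=m_M+y$. Only finitely many of the conditions \eqref{det.eq} involve $x_M$. In such a condition we may assume $j_r=M$. Expansion along the last row expresses the determinant as $\langle a,\Phi(y)\rangle$ with $a\in\R^K$.

The entry of $a$ at $m_M-k_r\in K$ is the determinant formed from the first $r-1$ rows and columns. It is nonzero by the earlier choices, or equal to $1$ if $r=1$. So $a\ne0$, and $\langle a,\Phi(y)\rangle$ vanishes at fewer than $\#K$ points of $Y$. Thus only finitely many $y\in Y$ have to be avoided.
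\end{proof}

The next lemma uses Hall's theorem \cite{hall}: a finite family of finite sets has distinct representatives if any $r$ of the sets together contain at least $r$ elements.

\begin{lemma}\label{hall.lem}
Let the points $x_j$ be as in Lemma \ref{generic.lem}, and let $g\in V(\phi)$. For $J\subset\{1,\ldots,M\}$ put $\Gamma(J)=\bigcup_{j\in J}V_g\cap(m_j-K)$. If $J$ is nonempty, and $m_j\in[V_g]$ and $g(x_j)=0$ for all $j\in J$, then $\#J<\#\Gamma(J)$.
\end{lemma}

\begin{proof}
Suppose not, and take a minimal nonempty $J'\subset J$ with $\#\Gamma(J')\le\#J'$. Each $\Gamma(\{j\})$ is nonempty, and each nonempty proper subset $J''$ of $J'$ has $\#\Gamma(J'')>\#J''$. It follows that $\#\Gamma(J')=\#J'$ and that Hall's condition holds on $J'$. So there is a bijection $j\mapsto k_j$ from $J'$ onto $\Gamma(J')$ with $m_j\in k_j+K$.

By \eqref{cell.eq}, the equations $g(x_j)=0$, $j\in J'$, form a square homogeneous system for the amplitudes of $g$ on $\Gamma(J')$. Its matrix is nonsingular by \eqref{det.eq}. These amplitudes therefore vanish, which contradicts $\emptyset\ne\Gamma(J')\subset V_g$.
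\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
The cells that are not wall cells are partitioned into finite \emph{rooms}
$$U=\{m:\ \alpha_i<\lfloor m_i/N_i\rfloor<\beta_i\text{ for all }i\},$$
where $\alpha_i<\beta_i$ are consecutive elements of $E$. Let $\widehat U$ be the set defined by the corresponding weak inequalities. Then $\widehat U\setminus U$ consists of wall cells, and every box that meets $U$ is contained in $\widehat U$.

Fix $Y_0\subset Y$ with $2\#K-1$ points. In each wall cell $m$ take the points $m+Y_0$. In each room take the points given by Lemma \ref{generic.lem}, with the cell $m$ listed $w(m)$ times. Let $X$ be the set of all these points. If $E=L\Z$, then the rooms are translates of one another by $L\Lambda$. In that case we choose the points in one room and translate them.

For a wall cell $m$ put $X_m=m+Y_0$. For $m$ in a room $U$, let $X_m$ be the finite set of points of $X$ in the cells of $\widehat U$. We claim that for all $g,h\in V(\phi)$,
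\begin{equation}\label{local.eq}
gh=0\ \text{ on }X_m\quad\Longrightarrow\quad m\notin[V_g]\cap[V_h].
\end{equation}
By Theorem \ref{equivalent.thm}, this implies that $X$ is a phaseless sampling set. For wall cells the claim is \eqref{wall.eq}.

Suppose then that $m\in U\cap[V_g]\cap[V_h]$ and that $gh=0$ on $X_m$. Let $S_0$ and $T_0$ be the finite sets of those points of $V_g$ and $V_h$, respectively, whose boxes meet $U$. Choose components $S$ of $S_0$ and $T$ of $T_0$ with $m\in\Omega:=\Omega(S,T)$. We have $\Omega\subset\widehat U$, and $\Omega$ contains no wall cell by \eqref{wall.eq}. Hence $\Omega\subset U$.

If $s\in V_g$ and the box $s+K$ meets $\Omega$, then $s\in S_0$, and $s$ overlaps both a point of $S$ and a point of $T$. So $s\in S_T$. In the same way, every $t\in V_h$ whose box meets $\Omega$ belongs to $T_S$.

The cells of $\Omega$ contain $w(\Omega)$ points of $X$, and at each of them $g$ or $h$ vanishes. By Lemma \ref{hall.lem}, and because $S_T\ne\emptyset$, the signal $g$ vanishes at no more than $\#S_T-1$ of these points. Likewise $h$ vanishes at no more than $\#T_S-1$ of them. Therefore
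$$w(\Omega)\le\#S_T+\#T_S-2,$$
which contradicts Theorem \ref{count.thm}. This proves \eqref{local.eq}.

It remains to compute the rates. If $E=\{\pm j^2\}$, then an interval of length $r\ge1$ contains $O(\sqrt r)$ elements of $E$, uniformly in its position. A cube of side $r$ thus meets $O(r^{d-1/2})$ wall cells. Since $w$ is periodic with mean $\rho$, we obtain $D(X)=\rho$. If $E=L\Z$, then the proportion of wall cells is $1-(1-1/L)^d\le d/L$, and so $D(X)\le\rho+2d\,\#K/L$.
\end{proof}

\section{Proof of Theorem \ref{stable.thm}}

We first make \eqref{local.eq} quantitative, in the manner of the strong complement property of \cite{bandeira}. Write $c_g$ for the amplitudes of $g$. Fix a cell $m$ and a partition $X_m=X'\cup X''$.

By \eqref{local.eq}, either every $g$ vanishing on $X'$ has $c_g=0$ on $m-K$, or every $h$ vanishing on $X''$ has $c_h=0$ on $m-K$. In the first case, each functional $g\mapsto c_g(k)$ with $k\in m-K$ vanishes on the common kernel of the finitely many evaluations at $X'$. It is therefore a linear combination of them. The second case is the same with $X''$.

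There are finitely many partitions, and finitely many cells modulo $L\Lambda$. Given $g$ and $h$, take $X'=\{x\in X_m:|g(x)|\le|h(x)|\}$. We obtain a constant $C$, independent of $m$, $g$ and $h$, such that
\begin{equation}\label{quantitative.eq}
\min\Big\{\max_{k\in m-K}|c_g(k)|,\ \max_{k\in m-K}|c_h(k)|\Big\}\le C\max_{x\in X_m}\min\{|g(x)|,|h(x)|\}.
\end{equation}

Apply this to $g=f-\tilde f$ and $h=f+\tilde f$, for which $\min\{|g|,|h|\}=\big||f|-|\tilde f|\big|$. Put $\eta=C\varepsilon$. Two overlapping indices lie in a common set $m-K$, so \eqref{quantitative.eq} gives
\begin{equation}\label{edge.eq}
\min\{|c_g(s)|,|c_h(t)|\}\le\eta\quad\text{whenever }s\sim t,
\end{equation}
including the case $s=t$.

Let $G=\{k:|c(k)|>\eta\}$. For $k\in G$ we have $|c_g(k)|+|c_h(k)|\ge2|c(k)|>2\eta$. If $|c_g|\le\eta$ throughout $G$, take $\delta=1$. Otherwise $|c_g(s)|>\eta$ for some $s\in G$. By \eqref{edge.eq}, every $t\in G$ with $t\sim s$ has $|c_h(t)|\le\eta$, and hence $|c_g(t)|>\eta$. As $G$ is connected, $|c_h|\le\eta$ throughout $G$, and we take $\delta=-1$. In both cases $|\tilde c-\delta c|\le\eta$ on $G$.

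For $k\notin G$, \eqref{edge.eq} with $s=t=k$ gives $|\tilde c(k)|\le|c(k)|+\eta\le2\eta$. Hence $|\tilde c(k)-\delta c(k)|\le3\eta$, and \eqref{stable.eq} follows. \qed

\end{document}
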